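\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\field}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}

\title{Almost Buchsbaumness and isolated singularities:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the quotient by two generic linear forms of the Stanley--Reisner ring of a connected complex with isolated singularities. Sawaske stated that generic isolation of the singularities is equivalent to each of two properties of this ring: being quasi-Buchsbaum, and having canonical maps from Ext to local cohomology that are surjective in non-zero degrees. We give a short proof of the second equivalence. The first is false as stated, and we give a counterexample with five facets. The same short argument yields the correct criterion for quasi-Buchsbaumness.
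\end{abstract}

\section{Introduction}

The local cohomology of a Stanley--Reisner ring records the topology of the underlying simplicial complex. By theorems of Reisner \cite{Reisner} and Schenzel \cite{Schenzel}, triangulated spheres have Cohen--Macaulay rings and triangulated manifolds have Buchsbaum rings. A single singular vertex destroys the Buchsbaum property, but one may hope to regain it after dividing by linear forms.

Miller, Novik, and Swartz \cite{MNS} showed that one generic form suffices when the singularities are homologically isolated, and Novik and Swartz \cite{NS} applied this to face enumeration. Sawaske \cite{Saw} then introduced the weaker notion of generically isolated singularities and studied the quotient by two forms. His main results assert that generic isolation is equivalent to this quotient being quasi-Buchsbaum \cite[Theorem 1.1]{Saw}, and also to the surjectivity of its canonical maps in non-zero degrees \cite[Theorem 1.2]{Saw}. (We refer throughout to the arXiv text.)

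Our purpose is to give a simpler proof of these results. One of the four implications cannot be proved, because it is false: \emph{generic isolation does not imply quasi-Buchsbaumness}. The other three are contained in our first theorem.

\begin{theorem}\label{nonzeroThm}
Let $\field$ be an infinite field, and let $\Delta$ be a connected $(d-1)$-dimensional simplicial complex on $V$ with isolated singularities. Let $\m$ be the irrelevant ideal of $A=\field[x_v:v\in V]$, let $\theta_1,\theta_2$ be generic linear forms, and put $R^2=\field[\Delta]/(\theta_1,\theta_2)\field[\Delta]$. The following are equivalent.
\begin{enumerate}
\item[(a)] The singularities of $\Delta$ are generically isolated.
\item[(b)] $\m\cdot H^i_\m(R^2)_j=0$ for all $i<d-2$ and all $j\ne0$.
\item[(c)] The canonical map $\varphi^i:\Ext^i_A(\field,R^2)\to H^i_\m(R^2)$ is surjective in degree $j$ for all $i<d-2$ and all $j\neq0$.
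\end{enumerate}
\end{theorem}

The second theorem identifies what is missing in degree $0$. The forms $\theta_1,\theta_2$ define two maps on the direct sum of the $i$th local cohomology groups of $\Delta$ at its vertices. Call their kernels $Z^i_1$ and $Z^i_2$. Generic isolation says that the \emph{intersection} of these kernels is split, meaning that it decomposes as a direct sum over the vertices. Quasi-Buchsbaumness requires the same of their \emph{sum}.

\begin{theorem}\label{quasiThm}
With the hypotheses of Theorem \ref{nonzeroThm}, we have $\m\cdot H^i_\m(R^2)=0$ for all $i<d-2$ if and only if the singularities of $\Delta$ are generically isolated and $Z^i_1+Z^i_2$ is split for all $i<d-2$.
\end{theorem}

Example \ref{counterexample} shows that the added condition cannot be dropped for any $d\ge4$ or any $\field$. It can be dropped for suspensions of manifolds and for orientable manifolds with coned-off boundary components (Corollary \ref{originalCor}), so Sawaske's statement stands in those cases.

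The argument in \cite{Saw} treats annihilation and surjectivity separately. For surjectivity it uses M.~Miyazaki's descriptions of $\Ext^i_A(\field,\field[\Delta])$ and of the canonical map \cite{MM1,MM2}, and carries them through both quotients by repeated use of the snake lemma. We compute no Ext module. Conditions (b) and (c) are equivalent for degree reasons alone, and one calculation of the action of $\m$ then gives both theorems. The only result on Stanley--Reisner rings used in their proofs is Gr\"abe's description of local cohomology, on which \cite{Saw} also relies.

Section \ref{prelim} fixes notation, and Section \ref{calculations} contains the calculation and the degree argument. Section \ref{results} proves the theorems and presents the counterexample. In Section \ref{comments} we locate the gap in the earlier proof.

\section{Preliminaries}\label{prelim}

We mostly follow the notation of \cite{MNS,NS,Saw}.

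\subsection{Combinatorics and topology}

Let $\Delta$ be a pure $(d-1)$-dimensional simplicial complex with vertex set $V$. Cohomology is taken with coefficients in $\field$. A face $F$ is \textbf{singular} if $\tilde H^i(\lk F)\neq0$ for some $i<d-1-|F|$, and $\Delta$ has \textbf{isolated singularities} if no face of positive dimension is singular. From now on $\Delta$ is connected with isolated singularities. We take $d\ge3$, since otherwise there is nothing to prove.

For a vertex $v$, let $\cost v$ be the subcomplex of faces not containing $v$. Put
\[
H^i_v(\Delta)=H^i(\Delta,\cost v)\cong\tilde H^{i-1}(\lk v),\qquad C^i=\bigoplus_{v\in V}H^i_v(\Delta).
\]
Every vertex lies in an edge, so $C^i=0$ for $i\le0$. Let $\iota^i:C^i\to\tilde H^i(\Delta)$ be the sum of the natural maps $\iota^i_v:H^i_v(\Delta)\to\tilde H^i(\Delta)$, and let $p_v:C^i\to C^i$ be the projection onto the summand $H^i_v(\Delta)$. We call a subspace of $C^i$ \textbf{split} if it is stable under every $p_v$.

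Given $\theta_1=\sum_v\alpha_vx_v$ and $\theta_2=\sum_v\gamma_vx_v$, define subspaces of $C^i$ by
\[
Z^i_1=\Ker\Big(\sum_v\alpha_v\iota^i_v\Big),\qquad
Z^i_2=\Ker\Big(\sum_v\gamma_v\iota^i_v\Big),\qquad
K^i=\bigoplus_v\Ker\iota^i_v.
\]
Always $K^i\subseteq Z^i_1\cap Z^i_2$. Following \cite{Saw}, the singularities are \textbf{generically isolated} if, for generic coefficients, $Z^i_1\cap Z^i_2=K^i$ for all $i\le d-2$. As $K^i$ is the largest split subspace of $Z_1^i$, this is the same as asking that $Z^i_1\cap Z^i_2$ be split.

\subsection{The connection to algebra}

The \textbf{Stanley--Reisner ring} $R=\field[\Delta]$ is the quotient of $A$ by the monomials whose supports are not faces of $\Delta$. We use \cite[Theorem 2]{Grabe} in the form given in \cite[Theorem 2.1]{NS}.

\begin{theorem}[Gr\"abe]\label{Grabe}
For $-1\le i\le d-2$,
\[
H^{i+1}_\m(R)_j\cong\begin{cases}0&j>0,\\ \tilde H^i(\Delta)&j=0,\\ C^i&j<0.\end{cases}
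\]
The variable $x_v$ acts as $p_v$ between negative degrees, and as $\iota^ip_v$ from degree $-1$ to degree $0$.
\end{theorem}

We identify $C^i$ with $H^{i+1}_\m(R)_{-1}$. Then $Z^i_1$, $Z^i_2$, and $K^i$ consist of the elements of $C^i$ annihilated by $\theta_1$, $\theta_2$, and $\m$, respectively.

Since $\Delta$ is connected, Theorem \ref{Grabe} gives $H^0_\m(R)=H^1_\m(R)=0$. Hence generic linear forms $\theta_1,\theta_2$ are a regular sequence on $R$. Their coefficients are all non-zero, and they minimize each $\dim(Z^i_1\cap Z^i_2)$. We fix such a pair and put $R^0=R$, $R^1=R/\theta_1R$, and $R^2=R^1/\theta_2R^1$.

A finitely generated graded module $M$ is \textbf{quasi-Buchsbaum} if $\m\cdot H^i_\m(M)=0$ for all $i<\dim M$. The \textbf{canonical map} $\varphi^i:\Ext^i_A(\field,M)\to H^i_\m(M)$ is induced by the inclusion $\Hom_A(\field,I^\bullet)\subseteq\Gamma_\m(I^\bullet)$, where $I^\bullet$ is a graded injective resolution of $M$.

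\begin{remark}
In \cite{Saw} the ranges of $i$ are left implicit. The theorems must be read with $i<\dim R^2=d-2$, because $\m$ never annihilates the top local cohomology of a module of positive dimension. The range $i\le d-2$ in the definition of generic isolation is the one used for homological isolation in \cite{MNS}. In degree $d-1$ the condition would fail even for suspensions of closed orientable manifolds, which are basic examples in \cite{Saw}. Our counterexample satisfies the condition for every $i$.
\end{remark}

\section{Auxiliary calculations}\label{calculations}

\subsection{Local cohomology}

The exact sequences below were used in \cite[Section 4]{MNS} for $R^1$ and in \cite[Section 3]{Saw} for $R^2$. The first isomorphism of the proposition condenses the degree $1$ argument of \cite[Section 4.2]{Saw}; see also \cite[Section 5]{NS}. The second is the source of our correction.

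\begin{proposition}\label{action}
For $0\le i<d-2$, the module $H^i_\m(R^2)$ is concentrated in degrees $0,1,2$, and there are vector space isomorphisms
\[
\m\cdot H^i_\m(R^2)_1\cong\m\cdot(Z^{i+1}_1\cap Z^{i+1}_2),\qquad
\m\cdot H^i_\m(R^2)_0\cong \m Z^i_1/\theta_2Z^i_1.
\]
\end{proposition}

\begin{proof}
For $s=1,2$, multiplication by $\theta_s$ on $R^{s-1}$ gives a long exact sequence of $A$-linear maps, whose degree $j$ part is
\[
H^i_\m(R^{s-1})_{j-1}\xrightarrow{\theta_s}H^i_\m(R^{s-1})_j\xrightarrow{\pi_s}H^i_\m(R^s)_j\xrightarrow{\delta_s}H^{i+1}_\m(R^{s-1})_{j-1}\xrightarrow{\theta_s}H^{i+1}_\m(R^{s-1})_j.
\]
Take $s=1$ and $i\le d-2$. By Theorem \ref{Grabe}, the modules $H^i_\m(R)$ and $H^{i+1}_\m(R)$ vanish in positive degrees, and $\theta_1$ is bijective between their negative degrees. Hence $H^i_\m(R^1)$ is concentrated in degrees $0$ and $1$, and
\begin{equation}\label{delta}
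\text{$\delta_1$ maps $H^i_\m(R^1)_0$ onto $Z^i_1$ and is injective on $H^i_\m(R^1)_1$.}
\end{equation}
Now take $s=2$ and $i<d-2$. The sequence shows that $H^i_\m(R^2)$ is concentrated in degrees $0,1,2$.

In degree $1$, the image of $\delta_2$ consists of the $y\in H^{i+1}_\m(R^1)_0$ with $\theta_2y=0$. By \eqref{delta}, this equation is equivalent to $\theta_2\delta_1y=0$, and so $\delta_1\delta_2$ maps $H^i_\m(R^2)_1$ onto $Z^{i+1}_1\cap Z^{i+1}_2$. Moreover, $\delta_1\delta_2$ is injective on $H^i_\m(R^2)_2$, by \eqref{delta} and the vanishing of $H^i_\m(R^1)_2$. Being $A$-linear, it restricts to the first isomorphism.

In degree $0$, the map $\pi_2$ is onto because $H^{i+1}_\m(R^1)_{-1}=0$. Therefore
\[
\m\cdot H^i_\m(R^2)_0=\pi_2\big(\m\cdot H^i_\m(R^1)_0\big)\cong
\frac{\m\cdot H^i_\m(R^1)_0}{\theta_2\cdot H^i_\m(R^1)_0}\cong\frac{\m Z^i_1}{\theta_2Z^i_1},
\]
where the last step is \eqref{delta} again.
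\end{proof}

\subsection{The canonical map}

The next lemma is a one-degree version of the classical criterion \cite[Proposition I.3.10]{StVo}, which was applied to $R^1$ in \cite{MNS}. The use of spectral sequences for such criteria is also well established; see, for example, \cite{CM}.

\begin{lemma}\label{socle}
Let $M$ be a graded $A$-module, and suppose that $H^q_\m(M)_n=0$ for all $q<i$ and $n\ge j+2$. Then the image of $\varphi^i$ in degree $j$ is $\{y\in H^i_\m(M)_j:\m y=0\}$.
\end{lemma}

\begin{proof}
We have $\Hom_A(\field,-)=\Hom_A(\field,\Gamma_\m(-))$, and $\Gamma_\m$ preserves graded injectives. This gives the composite functor spectral sequence of graded modules
\[
E_2^{p,q}=\Ext^p_A(\field,H^q_\m(M))\Longrightarrow\Ext^{p+q}_A(\field,M).
\]
Its edge map to $E_2^{0,i}=\{y\in H^i_\m(M):\m y=0\}$ is $\varphi^i$. So it suffices to show that the targets $E_r^{r,i-r+1}$ of the differentials leaving position $(0,i)$ vanish in degree $j$ for $r\ge2$. The $r$th term of the Koszul resolution of $\field$ is a sum of copies of $A(-r)$. Thus $(E_r^{r,i-r+1})_j$ is a subquotient of a sum of copies of $H^{i-r+1}_\m(M)_{j+r}=0$.
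\end{proof}

\section{Results}\label{results}

\subsection{Almost Buchsbaumness}

\begin{proof}[Proof of Theorem \ref{nonzeroThm}]
By Proposition \ref{action}, condition (b) can fail only for $j=1$, and it holds exactly when $\m$ annihilates $Z^i_1\cap Z^i_2$ for $1\le i\le d-2$. This says that $Z^i_1\cap Z^i_2=K^i$ for these $i$. Since $C^i=0$ for $i\le0$, it is condition (a).

For $j<0$, both (b) and (c) hold trivially. For $j\ge1$ and $i<d-2$, Lemma \ref{socle} applies to $R^2$, since the modules $H^q_\m(R^2)$ with $q<i$ vanish in degrees $n\ge3$. Hence (b) and (c) are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quasiThm}]
Fix $i<d-2$. By Theorem \ref{nonzeroThm} and Proposition \ref{action}, it remains to show that $\m Z^i_1=\theta_2Z^i_1$ if and only if $Z^i_1+Z^i_2$ is split.

Let $P=\bigoplus_vp_v(Z^i_1)$, the smallest split subspace containing $Z^i_1$. It also contains $Z^i_2$, which is obtained from $Z^i_1$ by scaling the $v$th coordinate by $\alpha_v/\gamma_v$. So $Z^i_1+Z^i_2$ is split exactly when it equals $P$. For $z\in C^i$ we have $\theta_2\,p_v(z)=\gamma_vx_vz$. Thus $\theta_2$ maps $P$ onto $\m Z^i_1$ with kernel $Z^i_2$, and
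\[
\m Z^i_1/\theta_2Z^i_1\cong P/(Z^i_1+Z^i_2).\qedhere
\]
\end{proof}

\subsection{A counterexample}

\begin{example}\label{counterexample}
Let $d\ge4$, and take disjoint sets $F=\{u_1,\dots,u_d\}$ and $G=\{v_1,\dots,v_d\}$. Let $B$ be the stacked ball with facets
\[
F\quad\text{and}\quad(F\smallsetminus\{u_s\})\cup\{v_s\}\quad(s=1,2,3),
\]
let $B'$ be the full simplex on $G$, and put $\Delta=B\cup B'$. Then $\Delta$ is pure and connected, and $B\cap B'$ consists of the three isolated points $v_1,v_2,v_3$.

The link of each of these three vertices is a disjoint union of two simplices. Every other non-empty face lies in just one of the two balls and has the same link there as in $\Delta$. Such a face is therefore nonsingular, and if it is a vertex then its link is a ball. Hence $\Delta$ has isolated singularities, $C^1\cong\field^3$, and $C^i=0$ for all $i\ne1$.

A generator of $H^1_{v_s}(\Delta)$ is the cocycle that vanishes on $B$ and agrees on $B'$ with the coboundary of the indicator function of $v_s$. The same cocycle represents the image of the $s$th basis vector under the Mayer--Vietoris map $H^0(B\cap B')\to H^1(\Delta)$. So $\iota^1$ is the quotient map $\field^3\to\field^3/\field(1,1,1)$. It follows that $K^1=0$ and
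\[
Z^1_1=\field\,(\alpha_{v_1}^{-1},\alpha_{v_2}^{-1},\alpha_{v_3}^{-1}),\qquad
Z^1_2=\field\,(\gamma_{v_1}^{-1},\gamma_{v_2}^{-1},\gamma_{v_3}^{-1}).
\]
Generically these lines are distinct, so the singularities are generically isolated. Their sum is a plane, whereas the only split subspace containing $Z^1_1$ is $\field^3$. Since $1<d-2$, Theorem \ref{quasiThm} shows that $R^2$ is not quasi-Buchsbaum.
\end{example}

\begin{remark}
As this contradicts \cite[Theorem 1.1]{Saw}, we confirm the failure of quasi-Buchsbaumness without using Theorem \ref{quasiThm}. Let $T=\field[B\cap B']\cong\field[x,y,z]/(xy,xz,yz)$. Reducing
\[
0\to R\to\field[B]\oplus\field[B']\to T\to0
\]
modulo $(\theta_1,\theta_2)$ gives an exact sequence
\[
\Tor^A_1(T,A/(\theta_1,\theta_2))\to R^2\to N\to T/(\theta_1,\theta_2)T\to0.
\]
The two terms involving $T$ have finite length, and $N$ is Cohen--Macaulay of dimension $d-2\ge2$. Hence $H^1_\m(R^2)\cong T/(\theta_1,\theta_2)T$. This module is generated in degree $0$, and its degree $1$ part has dimension $3-2=1$. So $\m$ does not annihilate it.
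\end{remark}

\subsection{When generic isolation suffices}

\begin{corollary}\label{originalCor}
In each of the following cases, $R^2$ is quasi-Buchsbaum if and only if the singularities of $\Delta$ are generically isolated:
\begin{enumerate}
\item[(i)] $d=3$;
\item[(ii)] $\Delta$ has at most two singular vertices;
\item[(iii)] $\Delta$ triangulates a space $X$ obtained from a compact $\field$-orientable manifold $M$ by attaching a separate cone to each component of $\partial M$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume generic isolation. We must show that $Z^i_1+Z^i_2$ is split for $i<d-2$. Put $Z^i=\Ker\iota^i$, $\alpha=\sum_v\alpha_vp_v$, and $\gamma=\sum_v\gamma_vp_v$, so that $Z^i_1=\alpha^{-1}Z^i$ and $Z^i_2=\gamma^{-1}Z^i$.

Case (i) follows from $C^0=0$. In case (ii), $C^i=H^i_a(\Delta)\oplus H^i_b(\Delta)$ for two vertices $a,b$, and generically $\alpha_a\gamma_b\neq\alpha_b\gamma_a$. For $z\in Z^i$, the vectors $\alpha^{-1}z$ and $\gamma^{-1}z$ then have the same span as $p_az$ and $p_bz$. So $Z^i_1+Z^i_2=p_aZ^i\oplus p_bZ^i$.

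In case (iii), a point of $X$ with non-zero local cohomology in some degree below $d-1$ must be both a cone point and a vertex. Excision gives $C^1=0$ and
\[
C^i\cong H^i(X,M)\cong H^{i-1}(\partial M)\qquad(2\le i\le d-2),
\]
with summands corresponding to boundary components. By the exact sequence of $(X,M)$, the subspace $Z^i$ is the image of the restriction $\rho:H^{i-1}(M)\to H^{i-1}(\partial M)$.

Poincar\'e duality on $\partial M$ pairs $C^i$ perfectly with $C^{d-i}$, and each $p_v$ is self-adjoint for this pairing. If $\delta$ is the connecting map of $(M,\partial M)$, then
\[
\langle\rho x\smile y,[\partial M]\rangle=\pm\langle x\smile\delta y,[M,\partial M]\rangle.
\]
By Lefschetz duality, $y$ is therefore orthogonal to the image of $\rho$ exactly when $\delta y=0$. That is, $(Z^{d-i})^\perp=Z^i$. Consequently
\[
(K^{d-i})^\perp=(\alpha^{-1}Z^{d-i}\cap\gamma^{-1}Z^{d-i})^\perp=\alpha Z^i+\gamma Z^i=\alpha\gamma\,(Z^i_1+Z^i_2).
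\]
The left side is split, and hence so is $Z^i_1+Z^i_2$.
\end{proof}

\section{Comments}\label{comments}

The gap in the proof of \cite[Theorem 1.1]{Saw} is in its last step, which concerns degree $0$. There the inclusion $x_vC^i\subseteq\theta_2C^i$, which is true, is used to conclude that $x_vH^i_\m(R^1)_0\subseteq\theta_2H^i_\m(R^1)_0$. By \eqref{delta}, however, the image of the connecting map is $Z^i_1$, which may be smaller than $C^i$. The inclusion actually needed is $x_vZ^i_1\subseteq\theta_2Z^i_1$. In Example \ref{counterexample}, $\theta_2Z^1_1$ is a line while $\m Z^1_1$ is a plane.

Lemma \ref{socle} does not in general apply to $R^2$ in degree $0$, since the differential
\[
\Hom_A(\field,H^i_\m(R^2))_0\to\Ext^2_A(\field,H^{i-1}_\m(R^2))_0
\]
may have a non-zero target. All later differentials vanish in this degree when $i<d-2$. So for a quasi-Buchsbaum $R^2$, this map is the only obstruction to the surjectivity of $\varphi^i$.

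\begin{question}
Which condition on the maps $\iota^i_v$ is equivalent to the vanishing of this differential?
\end{question}

\end{document}
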